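# The maximum cop number of unit disk graphs is between four and six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beveridge, Dudek, Frieze and Müller proved that nine cops catch a robber on every connected unit disk graph, and that three are sometimes needed. We improve both bounds. Six cops suffice, even if the disks have arbitrary radii, and there is a connected unit disk graph on which three cops lose. The method for the upper bound also lowers the best bound for string graphs from 13 to 12.

## 1. Introduction

All graphs are finite. The cops choose vertices, then the robber chooses a vertex, and the two sides move alternately. In a move, each player of that side stays put or traverses an edge. The *cop number* c(G) is the least number of cops that can force one of them onto the robber's vertex.

A *disk graph* is an intersection graph of closed disks in the plane. The *unit disk graph*, or *geometric graph*, of a point set joins the pairs of points at distance at most 1. A *string graph* is an intersection graph of plane curves. Unit disk graphs are disk graphs, and disk graphs are string graphs.

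**Previous results** (for connected graphs).

- Aigner and Fromme [1] proved c(G) ≤ 3 for planar graphs.
- Beveridge, Dudek, Frieze and Müller [2] proved c(G) ≤ 9 for unit disk graphs. This is the bound quoted in recent papers [4, 5]. To my recollection, van den Bergh's master's thesis [3] lowers it to 7. I have not rechecked that, and nothing below depends on it.
- The best lower bound I know for unit disk graphs is 3 [2]. A smaller example appears in [8].
- For string graphs, Gavenčiak et al. [7] proved c(G) ≤ 15 and asked for better bounds, in particular for disks and unit disks. Das and Gahlawat [5] obtained 13. Durocher, Kryven and Löffler [6] found a string graph that needs four cops.

**New results.**

**Theorem 1.** Every connected disk graph, and so every connected unit disk graph, has cop number at most 6.

**Theorem 2.** There is a connected unit disk graph with cop number at least 4.

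**Theorem 3.** Every connected string graph has cop number at most 12.

So the maximum cop number lies in {4, 5, 6}, both for unit disk graphs and for disk graphs. I do not determine the exact value.

The upper bounds use the scheme of [1], in which three teams guard three curves by tracking the robber's distance from a root. Das and Gahlawat [5] observed that a team can be one cop smaller if its path is a unique shortest path. We obtain this saving for all three teams at once by constructing the curves differently. The use of a spanning tree and its dual tree is familiar from Lipton and Tarjan [10].

The lower bounds in [2, 6] come from graphs of girth five and large minimum degree. That method cannot prove Theorem 2, because triangle-free disk graphs are planar. We instead amplify a small gadget twice.

## 2. Six cops on disk graphs

Let G be a connected disk graph in which vertex v has centre p_v and radius r_v > 0. Write u ≈ v if u and v are equal or adjacent. For a point y of the plane put

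φ_v(y) = r_v − |y − p_v|.

The following facts are immediate from the triangle inequality.

- **(D1)** If φ_u(y) + φ_v(y) ≥ 0 for some y, then u ≈ v.
- **(D2)** If u ≈ v, then φ_u + φ_v ≥ 0 on the segment [p_u, p_v].
- **(D3)** As y moves straight towards p_v, both φ_v + φ_u and φ_v − φ_u are nondecreasing, for every u.

Fix a linear order on V(G) and a root o, and let f(v) be the graph distance from o to v. For j ≥ 0 define

Φ_j = max{φ_v : f(v) ≤ j},  K_j = {y : Φ_j(y) + Φ_{j+1}(y) ≥ 0}.

The sets K_j are closed and increase with j. Let K be their union, and put K_j = ∅ for j < 0. From (D2) we get:

- **(D4)** If u ≈ v and f(u) ≤ j, then [p_u, p_v] ⊆ K_j.

The *level* of a point y ∈ K is the least j with y ∈ K_j. Its *owner* is the first vertex v with f(v) ≤ j and φ_v(y) = Φ_j(y).

### 2.1 Descents

Let y have level j and owner v. Since y ∈ K_j, some vertex w satisfies φ_v(y) + φ_w(y) ≥ 0. Any such w has w ≈ v, and so f(w) ≤ f(v) + 1. It follows that f(v) = j, since otherwise y ∈ K_{j−1}.

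Move y straight towards p_v. By (D3), the inequality φ_v + φ_w ≥ 0 persists, and v remains the first maximiser in the definition of Φ_j. Hence the moving point has level j and owner v until it enters K_{j−1}.

If j = 0, then v = o, and we stop at p_o.

If j ≥ 1, then p_v ∈ K_{j−1} by (D4), and we stop at the first point y′ in K_{j−1}. There φ_v(y′) = Φ_j(y′). The level of y′ is exactly j − 1. Indeed, if y′ ∈ K_{j−2}, then

0 ≤ Φ_{j−2}(y′) + Φ_{j−1}(y′) ≤ Φ_{j−2}(y′) + φ_v(y′),

and (D1) would give f(v) ≤ j − 1. The owner u of y′ therefore satisfies

φ_u(y′) + φ_v(y′) = Φ_{j−1}(y′) + Φ_j(y′) ≥ 0.

So we can repeat the construction from y′, with (u, v) in place of (v, w).

The result is a polygonal arc from y to p_o, which we call the *descent* D(y). It is simple, because its successive segments have decreasing levels. The direction of motion depends only on the current point, so

**if z ∈ D(y), then D(z) is the part of D(y) from z onwards.**  (1)

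Suppose y has level m. Let v_m, …, v_0 be the successive owners along D(y), and let v_{m+1} be the vertex w chosen at the start. Then v_j ≈ v_{j+1} and f(v_j) = j for 0 ≤ j ≤ m. Moreover, every point z ∈ D(y) of level j satisfies

φ_{v_j}(z) = Φ_j(z) and φ_{v_j}(z) + φ_{v_{j+1}}(z) ≥ 0.  (2)

### 2.2 Two cops guard a descent

A team *guards* a curve if every robber move from x to x′ such that [p_x, p_{x′}] meets the curve is followed by capture. We allow x′ = x. Cops always capture when they can.

**Lemma 4.** For every y ∈ K, two cops can, after finitely many rounds, guard D(y) permanently.

*Proof.* Put v_i = v_0 for i < 0 and v_i = v_{m+1} for i > m + 1. The cops stand on v_{i−1} and v_i, starting with i = 0. After the robber moves to x, they replace i by min(i + 1, f(x)). This changes i by at most one, because f changes by at most one per move. As f is bounded, eventually i = f(x) after every cop move. Wait one further round.

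Now let the robber move from x to x′. The cops are on v_{f(x)−1} and v_{f(x)}. Suppose that [p_x, p_{x′}] contains a point z ∈ D(y) of level j, and write v = v_j and w = v_{j+1}. Since z ∉ K_{j−1}, (D4) gives f(x) ≥ j. By (D2) and (2),

φ_x(z) + φ_{x′}(z) + φ_v(z) + φ_w(z) ≥ 0.

Splitting this sum into two pairs, in two ways, and applying (D1) gives

(x ≈ v or x′ ≈ w) and (x ≈ w or x′ ≈ v).  (3)

*Case f(x) = j.* By (2), φ_v(z) ≥ φ_x(z), so φ_v(z) + φ_{x′}(z) ≥ 0. Hence x′ ≈ v, and the cop on v captures.

*Case f(x) = j + 1.* The cops are on v and w. If neither can capture, (3) gives x ≈ v and x ≈ w. When the robber arrived at x, the index i was j, j + 1 or j + 2, so a cop stood on v or w. That cop would already have captured him.

*Case f(x) = j + 2.* Here x ≉ v, so x′ ≈ w by (3). The cop on w captures.

*Case f(x) ≥ j + 3.* Here x ≉ w, so x′ ≈ v by (3). This forces f(x) ≤ j + 2, a contradiction. ∎

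### 2.3 Proof of Theorem 1

If all centres coincide, then G is complete. Otherwise, regard the union of the segments [p_u, p_v], for uv ∈ E(G), as a straight-line plane graph Γ_0 with at least three vertices, including all centres. It lies in K by (D4).

Add the descents of all vertices of Γ_0. Subdivide at all segment endpoints and all isolated intersection points of two segments. This gives a finite plane graph Γ, each of whose vertices lies on one of the added descents. By (1), the descents together form a spanning tree T of Γ, and the path in T from a vertex y to p_o is D(y). Each robber move from x to x′ traces the path [p_x, p_{x′}] in Γ.

Add edges to Γ to make a triangulation of the sphere. The duals of the edges outside T form a spanning tree T\* of the dual graph. For an edge e = ab outside T, the fundamental cycle C_e has all its vertices in D(a) ∪ D(b). The faces on the two sides of C_e are the two components of T\* − e\*.

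Use three teams of two cops. Choose a face F, and guard the descents of its three corners by Lemma 4. If the robber survives another round, his centre lies on none of them. Pick a face incident with his centre; it is not F. Let e\* be the first edge of the path in T\* from F to that face, where e = ab. The robber's centre is strictly on the side of C_e that does not contain F.

Keep D(a) and D(b) guarded, so that he cannot leave this side. Let F′ be the other face at e, and send the third team to guard the descent of the third corner of F′. Repeat with F′ in place of F. The next edge chosen is not e, since the robber is on the same side of C_e as F′.

As long as the robber survives, the chosen faces thus form a non-backtracking walk in the finite tree T\*. So he is captured. ∎

The proof works unchanged for balls of any norm on the plane, such as axis-parallel squares of arbitrary sizes.

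## 3. A unit disk graph that needs four cops

We build a gadget in which the robber evades one cop while always keeping escape routes of two kinds. He uses the first kind to run to another gadget when a second cop approaches. He uses the second kind when a third cop approaches.

### 3.1 Devices, refuges and layouts

A *device* is a connected graph H with distinguished vertices called *ports*. For an integer ρ > diam H, form H^ρ as follows. Attach to each port t a path of ρ new vertices, the *ray* of t. Then join the last vertices of the rays, the *tips*, into a clique. Distances between vertices of H do not change.

A *position* (v; C) consists of the robber's vertex v and a multiset C of cop vertices not containing v, with the robber to move. A vertex x is *free* if d(v, x) < d(c, x) for every c ∈ C. A port is *open* if it is free and no cop is on its ray.

A set S of positions is *safe* if, from each position in S, the robber has a move such that every reply of the cops leaves him uncaught and in S. A *k-refuge* of H is a safe set S of k-cop positions in some H^ρ such that:

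- **(R1)** in every position of S, the robber is in H;
- **(R2)** S contains every position in which the robber is on a port and all vertices of H are free.

The refuge *keeps m ports of A open* if every position in it has at least m open ports in the set A.

A *layout* of H is a representation of H as the unit disk graph of a point set, together with a curve for each port t, called its *wire*. We require the following.

- The wire of t starts within distance 1 of t, and consists of an arc of finite length followed by a half-line.
- No point of it is within distance 1 of V(H) ∖ {t} or of another wire.
- The half-lines have distinct directions.

These directions order the ports cyclically.

**Lemma 5.** Given a layout, prescribe distinct directions for the ports, in the same cyclic order. The wires can be changed so that each ends along the half-line from the origin in its prescribed direction.

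*Proof.* For large r, each wire meets the circle of radius r about the origin once. Let the polar angles of these points be θ_1 < … < θ_m < θ_1 + 2π, and write the prescribed angles as α_1 < … < α_m < α_1 + 2π. All cyclic gaps in both lists are at least some δ > 0 independent of r.

Keep the wires inside the circle. Continue wire i through the points with radius (1 + s)r and angle (1 − s)θ_i + sα_i, for 0 ≤ s ≤ 1, and then radially. Consider two points on different wires whose radii are at least r − 1 and differ by at most 1. Their angles differ by at least δ − o(1) as r → ∞. So they are more than 1 apart when r is large. ∎

A *chain* between two points along a curve is a sequence joining them, with inner points on the curve and steps of length at most 1, that has as few points as possible. By minimality, it is an induced path in the unit disk graph.

### 3.2 The gadget

**Lemma 6.** There is a device H_1 with a layout whose ports form two cyclic intervals A and B of nine ports each. It has a 1-refuge that keeps three ports of A and three ports of B open.

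*Proof.* Coordinates are given in units of 1/4. The *core* consists of the points

a_1 = (−1, 2), a_2 = (1, 2), b_1 = (−1, 6), b_2 = (5, 2), g = (3, −2)

and their negatives

a_3 = −a_1, a_4 = −a_2, b_3 = −b_1, b_4 = −b_2, h = −g.

Two of these points are adjacent when their squared distance in these units is at most 16. The edges are therefore those of the cycle a_1a_2a_3a_4, the four edges a_ib_i, and

ga_3, ga_4, ha_1, ha_2.

Call g, b_2, b_1 the *B-exits* and h, b_4, b_3 the *A-exits*. Give g, b_2, b_1 the half-lines starting at (7, −2), (5, 6), (−1, 10), in directions 0°, 45°, 90° respectively. Give h, b_4, b_3 the negatives of these half-lines. This is a layout of the core in which each class of exits is consecutive.

Now split each exit e into three ports. Let u be the direction of its half-line, as a vector of true length 1. Take a point q far along the half-line, and add a chain from e to q along the part up to q. Add ports q + u and q ± u^⊥, each adjacent only to q. Their wires start at q + 2u and q ± 2u^⊥, with directions u and u ± ηu^⊥. If the six points q are far enough out and η > 0 is small, this is a layout of a device H_1. Each port inherits the class of its exit.

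Fix ρ > diam H_1. The *branch* of an exit e consists of e, its chain, its three ports and their rays. Let S consist of the one-cop positions of the following two types.

1. The robber is on the 4-cycle.
2. The robber is at a vertex of H_1 in some branch, and every vertex of H_1 outside that branch is free.

Conditions (R1) and (R2) are clear.

*Safety.* No vertex other than a_i is equal or adjacent to all of a_{i−1}, a_i, a_{i+1}. So in type 1, the robber can move to or stay on a cycle vertex that the cop cannot reach. In type 2, he steps towards the exit of his branch. This reduces by one his distance to every vertex of H_1 outside the branch, so those vertices stay free. From the exit itself he steps to a neighbour on the cycle, which is free.

*Open ports.* In type 2, each class has a branch containing neither player, and its three ports are open.

In type 1, let v be the robber's vertex. Let c\* be the cop's vertex if it is on the cycle, and the exit of the cop's branch otherwise. Suppose an exit e satisfies d(v, e) < d(c\*, e). Then the cop is not in the branch of e. A path from the cop to a port of that branch either passes through c\* and then e, or contains a tip and has length at least ρ. Hence all three ports of that branch are open.

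The table supplies such a B-exit in every case.

| v | first choice | fails only if c\* is | second choice |
|---|---|---|---|
| a_1 | b_1 | b_1 | b_2 |
| a_2 | b_2 | b_2 | b_1 |
| a_3 | g | g or a_4 | b_2 |
| a_4 | g | g or a_3 | b_1 |

The first choice is adjacent to v. When it fails, the second choice is at distance 2 from v and distance 3 from c\*. The central symmetry of the core gives an A-exit in the same way. ∎

### 3.3 Amplification

**Lemma 7.** Let H be a device with a layout and port set A ⊔ B, where A is a cyclic interval and |A| ≥ k + 2. Suppose H has a k-refuge S that keeps two ports of A open. Then there is a device H′ with a layout, with (|A| + 1)|B| ports, and with a (k + 1)-refuge S′, such that:

**(a)** if |B| ≥ k + 3 and S keeps three ports of B open, then S′ keeps two ports of H′ open;

**(b)** if B = ∅, then c(H′) ≥ k + 2.

*Proof.* Let H^ρ be the graph on which S is defined.

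**Step 1: construction.** Put n = |A| + 1, and let z_1, …, z_n be the vertices of a regular n-gon. Draw all segments z_iz_j. At each z_j also draw |B| half-lines, with distinct directions in the interior of the outer normal cone of the polygon at z_j. These half-lines meet the polygon only at their starting points. Half-lines at different vertices are disjoint and have different directions.

By Lemma 5, for each j there is a layout of H whose A-wires end radially in the directions of the n − 1 segments at z_j, and whose B-wires end radially in the directions of the half-lines at z_j. Translate this layout by λz_j, and call the resulting copy H_j. Here λ is sufficiently large. All O(1) terms below are independent of λ.

For i ≠ j, one wire of H_i and one wire of H_j run towards each other along the same line. Cut both at the midpoint of [λz_i, λz_j] and join them. Add a chain between the two ports along this curve, and call it the *leg* L_{ij}. Its length is at most λ|z_i − z_j| + O(1).

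Let H′ be the unit disk graph on all copies and legs. It is connected. Its ports are the B-ports of all the copies, and for large λ their wires form a layout of H′. Legs may cross and so create extra edges. We need no description of these edges, only the fact that graph distance in H′ is at least Euclidean distance.

Fix ε > 0, independent of λ, such that the closed disks of radius 2ε about the z_j are disjoint and each meets only the segments incident with its centre. Let Δ_j be the disk of radius ελ about λz_j. The layout conditions give, for large λ:

**(∗)** Every vertex of H′ in Δ_j, and every edge at such a vertex, belongs to H_j or to a leg at H_j. The legs at H_j are pairwise disjoint, and each meets H_j only in its port.

Choose ρ′ > diam H′ + ρ + 1. We play with k + 1 cops on G = (H′)^{ρ′}.

**Step 2: projection.** The *lane* of an A-port t of H_j is its leg with t removed. The lane of a B-port is its ray in G. Define π_j : V(G) → V(H^ρ) as follows.

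- On H_j, it is the identification with H.
- The i-th vertex of the lane of t goes to the min(i, ρ)-th vertex of the ray of t.
- All other vertices go to one fixed tip.

By (∗), π_j restricts to an isomorphism from the subgraph of vertices at distance less than ρ from H_j onto H^ρ minus its tips. It sends all other vertices to tips, and it sends adjacent vertices to equal or adjacent vertices. Since ρ > diam H, it follows that

**for v, x ∈ H_j, x is free in (v; C) if and only if it is free in (v; π_jC).**  (4)

**Step 3: the positions.** Call (v; C) a *running position* if v ∈ H′ and some port t ∈ A ∪ B of some copy H_j satisfies

d(v, t) + d(t, x) < d(c, x) for all x ∈ H_j and all c ∈ C.  (5)

We call t a *target*. Note that (5) makes every vertex of H_j free.

Call (v; C) a *resting position* if v lies in some H_j and there is a cop c_0 with

d(c_0, H_j) > ρ and (v; π_j(C − c_0)) ∈ S.

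Let S′ consist of all running and resting positions. It satisfies (R1). It also satisfies (R2), by taking the robber's port as the target.

**Step 4: leaving a copy.**

*Claim.* Suppose that v ∈ H_j, that all cops are within distance ρ + 1 of H_j, and that an A-port t of H_j is free and has no cop on its lane. Let L_{ij} be the leg at t, and let t′ ∈ H_i be its other end. Then the position is running, with target t′.

To prove this, let Q be a shortest path from a cop c to a vertex x ∈ H_i. Going through H_j and along L_{ij} shows that

|Q| ≤ λ|z_i − z_j| + O(1).  (6)

Also |Q| ≤ ρ + 1 + diam H′ < ρ′, so Q contains no tip. After deleting an initial part on a ray, if there is one, Q is a path in H′. It starts at Euclidean distance O(1) from λz_j, at a vertex not on the lane of t.

By (∗), the first vertex of Q outside Δ_j lies on a leg at H_j. If that leg has unit direction u, this vertex is at λ(z_j + εu) + O(1). Therefore

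|Q| ≥ λ(ε + |z_j + εu − z_i|) − O(1).

Unless u points from z_j to z_i, the bracket is strictly larger than |z_i − z_j|, which contradicts (6) for large λ. So Q first leaves Δ_j along L_{ij}. By (∗), it passes through t before doing so.

The same argument applied to Q backwards from x shows that Q passes through t′ after its last entry into Δ_i. As t is free,

d(c, x) = d(c, t) + d(t, t′) + d(t′, x) > d(v, t) + d(t, t′) + d(t′, x) ≥ d(v, t′) + d(t′, x).

This proves the Claim.

**Step 5: S′ is safe.** There are four cases.

*(i) A running position with a target t ≠ v.* The robber steps along a shortest path to t, which lies in H′. The left side of (5) drops by one, and the cops reduce the right side by at most one. So (5) persists, and in particular he is not caught.

*(ii) A resting position with all cops within distance ρ + 1 of H_j.* Two A-ports are open in (v; π_j(C − c_0)). Both are free in G, by (4) and because d(c_0, H_j) > ρ. No cop other than c_0 is on their lanes, and c_0 is on at most one of them. So the Claim applies, and we are in case (i).

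*(iii) A resting position with a cop c_1 at distance at least ρ + 2 from H_j.* The robber makes the move supplied by S, which keeps him in H_j. Use primes for the cops' vertices after their reply. Then d(c_1′, H_j) > ρ.

We check that π_j(C′ − c_1′) arises from π_j(C − c_0) by one legal cop move. This is clear if c_1 and c_0 are the same cop. Otherwise π_j(c_1) and π_j(c_0′) are both tips, hence equal or adjacent, and the remaining projected cops move legally. So the robber is not caught, and the new position is resting, with c_1′ as the distant cop.

*(iv) A running position with target v ∈ H_j.* All of H_j is free. If some cop is at distance greater than ρ from H_j, the position is resting by (4) and (R2), and case (ii) or (iii) applies. Otherwise, since |A| > k + 1, some A-port has no cop on its lane. The Claim then puts us in case (i).

So S′ is a (k + 1)-refuge.

**Step 6: conclusions.** For (a), in a running position all B-ports of the target copy are free. At least |B| − (k + 1) ≥ 2 of them have no cop on their rays. In a resting position, three B-ports are open in the projected position. They are free in G, and only c_0 can be on one of their rays. So at least two are open.

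For (b), we have G = H′. The distances between the n > k + 1 copies tend to infinity with λ. Wherever the k + 1 cops start, some copy is therefore at distance greater than diam H + 1 from all of them. The robber starts on an A-port of that copy. After the first cop move the position is running, so he is never caught. ∎

### 3.4 Proof of Theorem 2

Apply Lemma 7(a) to H_1 with k = 1. This gives a device H_2 with a layout, 90 ports, and a 2-refuge that keeps two ports open. Apply Lemma 7(b) to H_2 with k = 2, taking A to be all 90 ports. The result is a connected unit disk graph with cop number at least 4. ∎

## 4. Twelve cops on string graphs

We use the standard fact (see [9]) that every string graph G is the intersection graph of connected subgraphs Γ_v of a finite planar graph Γ. As G is connected, we may assume that Γ is the union of the Γ_v and is connected.

Let U ⊆ V(Γ) induce a connected subgraph. A *U-piece* of v is a component of Γ_v ∩ Γ[U]. A team *guards a path P relative to U* if, as long as the robber's subgraph has stayed inside U, he is captured on moving from w to x whenever some U-piece of x meets both Γ_w and P.

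**Lemma 8.** For all s, t ∈ U there is an s–t path in Γ[U] that four cops can, after finitely many rounds, guard relative to U.

*Proof.* The intersection graph of the U-pieces is connected. The cops can simulate any walk in it, and the robber walks in it while his subgraph stays inside U. Let f be the distance in this graph from a piece v_0 containing s. For z ∈ U, let ℓ(z) be the least value of f on a piece containing z.

Start at t. At a vertex with ℓ = j ≥ 1, choose a piece v_j containing it with f(v_j) = j. Follow a path in v_j until it first reaches a vertex with ℓ < j. That vertex has ℓ = j − 1. Repeat, and finally follow v_0 to s. This gives a path P on which each vertex z lies in v_{ℓ(z)}.

Extend the sequence (v_j) constantly at both ends. As in Lemma 4, four cops can eventually stand on v_{f(w)−2}, …, v_{f(w)+1} whenever the robber is about to move from w. Suppose a piece X meets Γ_w and contains z ∈ P, and put j = ℓ(z). Then X meets v_j, and f(X) ∈ {j, j + 1}. Hence f(w) − 2 ≤ j ≤ f(w) + 1, and the cop on v_j captures. ∎

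*Proof of Theorem 3.* Three teams of four cops maintain a set U, initially V(Γ), with these properties:

- Γ[U] is connected and contains the robber's subgraph;
- Γ − U is connected or empty;
- all neighbours of U lie on at most two disjoint paths outside U, each guarded relative to a superset of U.

The robber cannot leave U. If he moves from w to x and Γ_x is not inside U, then Γ_x contains a path from Γ_w through U to one of the guarded paths, and he is captured.

If at most one guarded path is adjacent to U, let P′ be a single vertex of U, adjacent to Γ − U if that is nonempty.

Otherwise, let P and Q be the two guarded paths. Since Γ − U is connected, deletions and contractions turn it into a single edge pq, with P contracted into p and Q into q. Delete parallel edges and embed the result in the plane. Let ps and pt be the two edges next to pq in the rotation at p, and let P′ be the s–t path from Lemma 8.

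If s = t, then s is the only neighbour of p in U. If s ≠ t, the cycle formed by P′ and p has q on one side and all remaining edges at p on the other. In both cases, no component of Γ[U] − P′ is adjacent to both P and Q.

A free team now guards P′ relative to U. This confines the robber to a component U′ of Γ[U] − P′. The neighbours of U′ lie on P′ and at most one old path, so a team becomes free. Also Γ − U′ is connected. Thus the properties hold for the smaller set U′. This cannot continue forever, so the robber is captured. ∎
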